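# EXACT ADAPTIVE MINIMAXITY OF EMPIRICAL BAYES THRESHOLDING IN WHITE AND CORRELATED NOISE

Claude

*Autonomous unpublished manuscript*

The empirical Bayes thresholding method of Johnstone and Silverman is known to estimate sparse sequences at the minimax rate, provided that the noise is white and the signal is not too sparse. It is shown here that the unmodified method attains the minimax risk itself, with constant one. For $q$th power loss with $1\le q<\infty$, this holds simultaneously over all sparse classes closed under permutation and shrinkage of coordinates, including strong and weak $\ell_p$ balls. The additive remainder is of the best possible order, and is negligible even for signals with a single nonzero entry. The posterior median and hard thresholding also attain the second-order term of the minimax risk. The bounds hold for correlated Gaussian noise, including long-range dependent noise, and the scale of the prior may be estimated from the data. For $q<1$, exact adaptation is proved over the balls with $p\le q$, and is shown to be impossible for any estimator when $p>q$. The exact price of raising the threshold to treat still sparser signals is also found.

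## 1. Introduction.

1.1. *How good is the empirical Bayes threshold?* Suppose that

$$X_i=\mu_i+\epsilon_i,\qquad i=1,\dots,n, \tag{1}$$

where $\epsilon\sim N_n(0,\Sigma)$ and $\Sigma_{ii}=1$. The vector $\mu$ may be sparse, to an unknown degree, and an estimator is judged by

$$R_q(\hat\mu,\mu)=n^{-1}\sum_{i=1}^nE|\hat\mu_i-\mu_i|^q .$$

Johnstone and Silverman (2004), referred to below as JS, proposed thresholding at a level chosen by marginal maximum likelihood. Their main theorem treats $\Sigma=I$, $0\le p\le2$ and $0<q\le2$. It states that the risk is uniformly bounded and that, for small $\eta$ and large $n$,

$$\sup_{\mu\in\ell_p[\eta]}R_q(\hat\mu,\mu)\le C_1r_{p,q}(\eta)+C_2n^{-1}(\log n)^{2+(q-p)/2}. \tag{2}$$

Here $r_{p,q}(\eta)$ is the minimax rate, recalled in Section 1.3. Several questions remain.

- The constant $C_1$ is unspecified. Does the method pay anything for adapting?
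- The second term dominates when there are fewer than $\log^2n$ nonzero means. Does the method really fail there?
- JS conjectured an extension to weak $\ell_p$ balls, and left dependent data for future work. They also gave no theory for an estimated prior scale, the version that did best in their simulations. Does the theorem hold in these settings?

We answer these questions. In particular, $C_1$ can be replaced by $1+o(1)$, and the exponent of the logarithm by $(q-1)/2$, which is optimal.

1.2. *The empirical Bayes method.* The working model has independent errors and independent priors $(1-w)\delta_0+w\gamma$ for the $\mu_i$, where $\gamma$ is a symmetric unimodal density. Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put $g=\gamma\star\phi$. The posterior median at $x$ vanishes exactly when $|x|\le t(w)$. The function $t(w)$ decreases continuously and strictly from $\infty$ to $0$ on $(0,1]$ (JS, Section 5.3), and we write $w(t)$ for its inverse. The weight $\hat w$ maximizes

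$$\ell(w)=\sum_{i=1}^n\log\{(1-w)\phi(X_i)+wg(X_i)\}$$

subject to $t(w)\le\sqrt{2\log n}$, and the threshold is $\hat t=t(\hat w)$. We use this same threshold when the errors are correlated.

1.3. *Sparsity classes and minimax risk.* Write $|\mu|_{(1)}\ge\dots\ge|\mu|_{(n)}$ for the ordered absolute values. Call a nonempty class $\Theta\ne\{0\}$ *solid* if $\mu\in\Theta$ and $|\theta|_{(j)}\le|\mu|_{(j)}$ for all $j$ imply $\theta\in\Theta$. Examples are the nearly black class $\ell_0[\eta]$, of vectors with at most $n\eta$ nonzero entries, and the strong and weak balls

$$\ell_p[\eta]=\Big\{\mu:n^{-1}\sum|\mu_i|^p\le\eta^p\Big\},\qquad m_p[\eta]=\{\mu:|\mu|_{(j)}\le\eta(n/j)^{1/p}\text{ for all }j\}.$$

Our benchmark is the minimax risk in white noise,

$$R_{n,q}(\Theta)=\inf_{\hat\mu}\sup_{\mu\in\Theta}R_q(\hat\mu,\mu)\qquad(\Sigma=I).$$

The rate in (2) is

$$r_{p,q}(\eta)=\begin{cases}\eta^q,&q\le p,\\ \eta^p(2\log\eta^{-p})^{(q-p)/2},&0<p<q,\\ \eta(2\log\eta^{-1})^{q/2},&p=0.\end{cases} \tag{3}$$

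1.4. *Related work.* Minimax constants for $\ell_p$ balls were found by Donoho and Johnstone (1994), and for very small balls by Zhang (2012). Abramovich, Benjamini, Donoho and Johnstone (2006) showed that false discovery rate (FDR) thresholding attains them adaptively for $0\le p<q\le2$ and $n^{-1}\log^5n\le\eta^p\le n^{-\delta}$. Wu and Zhou (2013) slightly enlarged this range for penalized estimators. Jiang and Zhang (2009) obtained exact constants for squared error by nonparametric empirical Bayes. Their result needs a polylogarithmic lower bound on $n\eta^p$, but it also covers dense signals, for which we obtain only a bounded risk ratio.

The closest result is that of Jiang and Zhang (2013). For squared error and white noise, they prove that smooth FDR threshold rules are exactly minimax over strong and weak balls whose normalized minimax risk lies between $n^{-1-o(1)}$ and $o(1)$. Theorems 1 and 2 cover that range. They also treat other losses, general solid classes, discontinuous rules, correlated noise and the second-order term.

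That second-order term was identified by Johnstone (1994). Higher-order results for rules tuned with knowledge of the sparsity are given by Guo, Weng and Maleki (2022) and Han (2026). We know of no earlier proof that the term can be attained adaptively. For the JS method itself, Castillo and Mismer (2018) obtain rates for the full posterior. Like JS, they modify the weight in order to treat fewer than $\log^2n$ nonzero means.

1.5. *Outline of the paper.* Section 2 states the main theorem, and Section 3 considers raised thresholds. The proofs begin in Section 4 with two deterministic properties of $\hat t$. Section 5 controls $\hat t$ conditionally on one error variable, and Section 6 turns this into risk bounds. Section 7 gives the matching lower bound and completes the proofs. Section 8 shows in what respects the main theorem cannot be improved.

## 2. Assumptions and the main result.

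Throughout, $Z$ is a standard normal variable. Positive constants $c$ and $C$ may change at each use. They depend only on $q$, on the quantities $\Lambda,k,b,\sigma,A_0$ introduced below, and on $p$ when the class is assumed to be a ball of index $p$.

2.1. *The prior.* Fix $\Lambda>0$. We assume that $\gamma$ is symmetric and unimodal, with

$$|\log\gamma(u)-\log\gamma(v)|\le\Lambda|u-v|,\qquad\gamma(0)\ge\Lambda^{-1}. \tag{4}$$

The two further tail conditions of JS are not needed. Moreover, *the density $\gamma$ may be chosen from the data in any measurable way*, provided that it satisfies (4) and that $\hat w$ is the constrained maximizer for the chosen density. This covers joint marginal maximum likelihood for $w$ and a scale parameter restricted to a compact subset of $(0,\infty)$.

2.2. *The noise.* Fix any $k\ge1$, and let $\rho\in[1,n]$ satisfy

$$\max_i\sum_{j=1}^n|\Sigma_{ij}|^k\le\rho . \tag{5}$$

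Define the effective sample size and the remainder terms by

$$N=n/\rho,\qquad\Delta_A=N^{-1-A}(\log eN)^{(q-1)/2},\quad A\ge0.$$

White noise has $\rho=1$. If $|\Sigma_{ij}|=O(|i-j|^{-\delta})$ for some $\delta>0$, however small, then $\rho$ can be taken bounded by choosing $k>1/\delta$. Such long-range dependence therefore affects only the constants $C$.

2.3. *Shrinkage rules.* Fix $b\ge1$ and $\sigma>1/q$. We consider the following properties of an estimator relative to a threshold $T$.

- **(S1)** $\hat\mu_i$ lies between $0$ and $X_i$, and $|X_i-\hat\mu_i|\le T+b$.
- **(S2)** $|\hat\mu_i|\le b|X_i|\{\phi(T)/\phi(X_i)\}^\sigma$ when $|X_i|\le T$.
- **(S3)** $|X_i-\hat\mu_i|\le b$ when $|X_i|>T+b$.

Every thresholding rule with the bounded shrinkage property of JS satisfies (S1) and (S2). Hard thresholding satisfies all three conditions. By Lemma 1 below, so does the posterior median, and so does the posterior mean if $q>1$.

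2.4. *The main result.* Put $\lambda_\Theta=[\log\{e+1/R_{n,q}(\Theta)\}]^{1/2}$. This tends to infinity exactly when the minimax risk tends to zero.

THEOREM 1. *Let $0<q<\infty$, and assume* (1), (4) *and* (5). *Let $\hat\mu$ satisfy* (S1) *and* (S2) *with $T=\hat t$.*

(a) *(Uniformly bounded risk) $R_q(\hat\mu,\mu)\le C$ for all $n$, $\mu$ and $\Sigma$.*

(b) *(Exact adaptivity) If $q\ge1$, let $\Theta$ be any solid class. If $q<1$, let it be a nearly black class, or a strong or weak ball with $p\le q$. Then, for all $n$,*

$$\sup_{\mu\in\Theta}R_q(\hat\mu,\mu)\le(1+C\omega_\Theta)R_{n,q}(\Theta)+CN^{-1}(\log eN)^{(q-1)/2}, \tag{6}$$

*where $\omega_\Theta=\lambda_\Theta^{-1}(1+\log\lambda_\Theta)^{1/2}$. If* (S3) *holds, $\omega_\Theta$ may be replaced by $\lambda_\Theta^{-1}$.*

(c) *For $q<1$ and any other solid class, the bounds of* (b) *hold with $2R_{n,q}(\Theta)$ in place of $R_{n,q}(\Theta)$.*

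Thus, in case (b), the method is exactly asymptotically minimax whenever the minimax risk tends to zero more slowly than $\Delta_0$. Since $\Sigma=I$ always satisfies (5), this remains true when the maximum risk is also taken over all $\Sigma$ satisfying (5). We make no claim of optimality for a particular known $\Sigma\ne I$.

The first part of the next result compares directly with (2). The second part gives second-order minimaxity, down to a single nonzero mean.

COROLLARY 1. (a) *Under the assumptions of Theorem 1, for all $p\ge0$, $q>0$ and $0<\eta\le\frac12$,*

$$\sup_{\mu\in\ell_p[\eta]}R_q(\hat\mu,\mu)\le\{1+C(\log\eta^{-1})^{-1/2}\}r_{p,q}(\eta)+C\Delta_0. \tag{7}$$

(b) *Suppose also that* (S3) *holds. Let $\eta=s/n\to0$, where $s\ge1$ is an integer and $\rho=O(s)$, and put $\lambda=\sqrt{2\log\eta^{-1}}$. Then*

$$R_{n,q}(\ell_0[\eta])=\eta\{\lambda-\sqrt{2\log\lambda}+O(1)\}^q, \tag{8}$$

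*and the maximum risk of $\hat\mu$ over $\ell_0[\eta]$ is bounded by an expression of the same form.*

## 3. Raising the threshold for extremely sparse signals.

For $p>0$ the minimax risk can be smaller than $\Delta_0$. Theorem 2 of JS reduces the remainder by modifying the threshold, again with an unspecified leading constant. Simply multiplying $\hat t$ by a constant achieves the best possible exchange between the two terms.

By *block noise* we mean that $n=N\rho$ and the errors consist of $N$ independent standard normal variables, each repeated $\rho$ times. This satisfies (5) for every $k$, and includes white noise.

THEOREM 2. (a) *Let $0\le A\le A_0$. Make the assumptions of Theorem* 1(b), *but with $T=\sqrt{1+A}\,\hat t$. Then*

$$\sup_{\mu\in\Theta}R_q(\hat\mu,\mu)\le(1+A)^{q/2}(1+C\omega_\Theta)R_{n,q}(\Theta)+C\Delta_A. \tag{9}$$

(b) *Fix $A\ge0$ and consider block noise with $N\to\infty$. Any estimator $\check\mu$ with $R_q(\check\mu,0)\le N^{-1-A+o(1)}$ satisfies*

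$$\sup_{\mu\in\ell_0[1/N]}R_q(\check\mu,\mu)\ge\{(1+A)^{q/2}-o(1)\}R_{n,q}(\ell_0[1/N]).$$

Suppose that $\rho$ is bounded and that $0\le\delta_n\to0$. The choice $A=\delta_n+(\log n)^{-1/2}$ gives exact adaptation whenever $n^{-1-\delta_n}\le R_{n,q}(\Theta)\to0$. Every solid class contains zero, so part (b) shows that no estimator can extend this range to $n^{-1-\delta}$ for a fixed $\delta>0$.

## 4. Proofs of results: deterministic preliminaries.

The statements in this section hold for every data vector and every $\gamma$ satisfying (4). This is why $\gamma$ may depend on the data.

4.1. *The posterior rules.* From (4), $|(\log g)'|\le\Lambda$ and $g(x)\ge c\gamma(x)\ge ce^{-\Lambda|x|}$. As in JS, the ratio

$$L(x)=g(x)/\phi(x)=2\int_0^\infty\cosh(xu)e^{-u^2/2}\gamma(u)\,du$$

is even and increasing in $|x|$. For $0\le x\le t$,

$$L'(x)\le(x+\Lambda)L(x),\qquad\frac{L(x)}{L(t)}\le e^{\Lambda(t-x)}\frac{\phi(t)}{\phi(x)}. \tag{10}$$

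At $t=t(w)$ the posterior probability of $(0,\infty)$ is $\frac12$. This says that

$$wL(t)=1-w+2w\int_{-\infty}^0\frac{\phi(t-u)}{\phi(t)}\gamma(u)\,du.$$

The integral lies in $[0,\frac12]$, so

$$1-w\le wL(t)\le1. \tag{11}$$

The posterior odds of a nonzero mean are $\Omega(x)=wL(x)/(1-w)$, and we write $\tilde w(x)$ for the corresponding probability. By (10) and (11), for $x\ge t$,

$$\Omega(x)\ge L(x)/L(t)\ge\exp[(x-t)\{(x+t)/2-\Lambda\}]. \tag{12}$$

LEMMA 1. *Uniformly in $w$ and $\gamma$, the posterior median and mean satisfy* (S1) *and* (S3) *with $T=t(w)$ and a suitable $b$. The median satisfies* (S2) *for every $\sigma$, and the mean for every fixed $\sigma<1$. Both have absolute value at least $\frac23|x|-C$ when $\Omega(x)\ge2$.*

PROOF. Take $x>0$. Conditionally on a nonzero mean, the posterior density is $f(u)=\phi(x-u)\gamma(u)/g(x)$. For $v>0$ it satisfies $f(v)\ge f(-v)$ and $f(x-v)\ge f(x+v)$. Both rules therefore lie in $[0,x]$.

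Also $f(x+v)\le C\phi(v)e^{\Lambda|v|}$ for all real $v$, so $\int|u-x|f(u)\,du\le C'$ for a constant $C'$. If $\tilde w(x)\ge\frac23$, the interval $x\pm5C'$ has posterior probability at least $\frac23\cdot\frac45>\frac12$, and so contains the median. The mean always lies within $C'+x\{1-\tilde w(x)\}$ of $x$. This proves the last assertion.

For $x>T+b$ with $b$ large, (12) gives $\Omega(x)\ge e^{x/4}\ge2$. This yields (S3), and hence (S1).

Finally, for $x\le T$, the mean is at most

$$x\tilde w(x)\le CxwL(x)\le Cxe^{\Lambda(T-x)}\phi(T)/\phi(x).$$

Since $T^2-x^2\ge(T-x)^2$, the quantity $e^{\Lambda(T-x)}\{\phi(T)/\phi(x)\}^{1-\sigma}$ is bounded. This gives (S2). $\square$

4.2. *The score and the exceedance counts.* The score is

$$S(w)=\ell'(w)=\sum_i\beta(X_i,w),\qquad\beta(x,w)=\frac{L(x)-1}{1-w+wL(x)}=\frac{\tilde w(x)-w}{w(1-w)}.$$

Concavity of $\ell$ shows that

$$\hat t>t>0\ \Rightarrow\ S(w(t))\le0,\qquad\hat t<t\le\sqrt{2\log n}\ \Rightarrow\ S(w(t))\ge0. \tag{13}$$

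The first implication prevents the method from discarding many large observations.

LEMMA 2. *Let $Y_i=\min(|X_i|,\hat t)$. There is a constant $b_1$ such that, for all $y\ge0$,*

$$\#\{i:Y_i>b_1+y\}\le ne^{-y^2/2}.$$

PROOF. Put $t=b_1+y$. The set is empty unless $\hat t>t$, in which case (13) gives $\sum\tilde w(X_i)\le nw$ at $w=w(t)$. Each $|X_i|>t$ contributes at least $\frac12$ to this sum. By (11), the count is at most

$$2n/L(t)\le Cne^{\Lambda t-t^2/2}\le Cne^{-y^2/2}e^{-(b_1/2-\Lambda)t}.$$

Now choose $b_1$ large. $\square$

For the other direction we use the null mean of the score, as JS do. Since $EL(Z)=1$,

$$\tilde m(w):=-E\beta(Z,w)=E\frac{w\{L(Z)-1\}^2}{1-w+wL(Z)}.$$

In particular,

$$E\beta(Z,w)^2\le2\tilde m(w)/w\qquad\text{for }w\le\tfrac12. \tag{14}$$

Let $t$ be large enough that $L(t)\ge2$, and put $w=w(t)$, so that $w\le\frac12$. For $|x|\ge t$ we have $L-1\ge L/2$ and $1-w+wL\le2wL$. Hence

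$$w\beta(x,w)\ge\tfrac14\quad(|x|\ge t),\qquad\tilde m(w)\ge\frac14\int_t^\infty g\ge\frac{g(t)}{4\Lambda}\ge\frac{\phi(t)}{8\Lambda w}. \tag{15}$$

Set $r=\max(q,k)$ and $\alpha=1/(16r+16)$, and define

$$F(x)=n^{-1}\#\{i:|X_i|>x\},\qquad F_0(x)=P(|Z|>x),\qquad D(x)=\phi(t)^\alpha\phi(x)^{1-\alpha}.$$

Note that $\phi(t)\le D(x)\le\phi(x)$ on $[0,t]$.

LEMMA 3. *There are constants $c_0,t_0>0$ such that, if $t_0\le t\le\sqrt{2\log n}$ and $\hat t<t$, then*

$$F(x)>F_0(x)+c_0D(x)\qquad\text{for some }x\in[0,t]. \tag{16}$$

PROOF. With $w=w(t)$, we have

$$n^{-1}wS(w)=-w\tilde m(w)+\int_0^\infty(F-F_0)(x)\,w\,\partial_x\beta(x,w)\,dx,$$

and $0\le\partial_x\beta\le4L'$. For $x\le t$ and $t\ge4\Lambda/\alpha$, (10) and (11) give

$$D(x)\,w\,\partial_x\beta\le8t\phi(t)e^{\Lambda(t-x)}\{\phi(t)/\phi(x)\}^\alpha\le8t\phi(t)e^{-\alpha t(t-x)/4}.$$

Since $0\le w\beta\le1$ on $[t,\infty)$, that range contributes at most $F(t)$ to the integral. If (16) fails, it follows from (15) that

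$$n^{-1}wS(w)\le\phi(t)\{-(8\Lambda)^{-1}+32c_0/\alpha+c_0+2/t\}.$$

This is negative for small $c_0$ and large $t$, contradicting (13). $\square$

## 5. The marginal maximum likelihood threshold in correlated noise.

5.1. *A tail bound for counts.* We use the following case of Theorem 1(i) of Chen, Dafnis and Paouris (2015). If jointly Gaussian standard normal variables $Z_1,\dots,Z_l$ have covariance matrix at most $hI$, then for all Borel sets $A_j$,

$$P(Z_j\in A_j\text{ for all }j)\le\prod_jP(Z_j\in A_j)^{1/h}. \tag{17}$$

We combine this with the counting of nearly independent tuples, a device familiar from combinatorial upper tail bounds [see Janson and Ruciński (2002)]. Put $\kappa=1/(8k+8)$, so that $\alpha\le\kappa/2$.

LEMMA 4. *Let $\mathcal S=\{j:\epsilon_j\in A_j\}$, $M=|\mathcal S|$ and $P_j=P(j\in\mathcal S)$. Let $\pi$ be a number with $EM\le n\pi$ and $m:=N\pi\ge1$. Suppose that either $m\ge(\log N)^{4k}$ or $\max_jP_j\le N^{-2/3}$. Then, for every $d>0$,*

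$$P\{M\ge n\pi(1+m^{-\kappa})\}\le C_dm^{-d}.$$

PROOF. We may assume that $\pi\le1$ and that $m$, and hence $N$, is large. Put

$$l=\lceil m^{2\kappa}\rceil,\qquad\theta=m^{-4\kappa}/\log N.$$

Call $i$ and $j$ *linked* if $|\Sigma_{ij}|>\theta$. By (5), each index is linked to at most $\rho\theta^{-k}$ indices, itself included.

Let $U$ count the ordered $l$-tuples from $\mathcal S$ with no two entries linked. The covariance matrix of such a tuple is at most $(1+l\theta)I$. By (17), Jensen's inequality and $\pi\ge1/N$,

$$EU\le\Big(\sum_jP_j^{1/(1+l\theta)}\Big)^l\le(n\pi)^l\pi^{-l^2\theta}\le e^4(n\pi)^l.$$

Let $H$ count the ordered linked pairs from $\mathcal S$, so that $U\ge M^l-\frac12l^2HM^{l-2}$. By Markov's inequality,

$$P\{M\ge n\pi(1+m^{-\kappa}),\ l^2H\le M^2\}\le2e^4(1+m^{-\kappa})^{-l}\le Ce^{-m^\kappa/2}.$$

It remains to check that $l^2H\le M^2$ when $M\ge n\pi=\rho m$, apart from an event of small probability.

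If $m\ge(\log N)^{4k}$, then $H\le M\rho\theta^{-k}$ gives

$$l^2H/M^2\le4m^{4(k+1)\kappa-3/4}=4m^{-1/4}\le1.$$

Otherwise, separate the linked pairs according to whether $|\Sigma_{ij}|>\frac15$. At most $5^k\rho M$ pairs from $\mathcal S$ have this property. There are at most $n\rho\theta^{-k}$ other linked pairs of indices, and by (17) each lies in $\mathcal S^2$ with probability at most $(N^{-4/3})^{5/6}=N^{-10/9}$. So at most $\rho^2$ of them lie in $\mathcal S^2$, except on an event of probability at most $\theta^{-k}N^{-1/9}$. This probability is at most $C_dm^{-d}$, because $m$ and $\theta^{-1}$ are bounded by powers of $\log N$. Off that event,

$$l^2H/M^2\le(5^k+1)l^2/m\le1.\qquad\square$$

5.2. *Lower bounds for the threshold.* We measure sparsity by the truncated moment

$$B(\mu,t)=n^{-1}\sum_i\min(|\mu_i|,t)^q,$$

whose case $q=2$ is central in Jiang and Zhang (2013). It increases with $t$, while $t^{-q}B(\mu,t)$ decreases. Our working hypothesis is that, for some $\tau\ge1$,

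$$B(\mu,\tau)\le e^{-\tau^2/2}. \tag{18}$$

From now on let $0\le A\le A_0$, and write

$$a=\sqrt{1+A},\qquad\mathcal E=\tau^{-1}e^{-\tau^2/2}+\Delta_A.$$

The next lemma shows that $\hat t$ is rarely too low, even given that one error is large. The conditioning is what yields the exact order of the remainder.

LEMMA 5. *Assume* (18), *with $\tau$ and $N$ sufficiently large. There is a nonrandom $t_1\ge1$ such that $u=at_1$ satisfies*

$$u^{q-1}\phi(u)\le C\mathcal E \tag{19}$$

*and, for all $i$, $|z|\le u$ and $d>0$,*

$$E[\{\phi(\hat t)/\phi(t_1)\}^d\mid\epsilon_i=z]\le C_d. \tag{20}$$

PROOF. Take $t_0\ge\sqrt r$ large, and let $K\ge1$ be a large constant, chosen below. Define $t_2$ and $t_3$ as the largest roots of

$$t_2^q\phi(t_2)=2^qKe^{-\tau^2/2},\qquad\phi(t_3)=K/N,$$

and put $t_1=\min(t_2,t_3)$. For large $\tau$ and $N$ we have $\tau/2\le t_2\le2\tau$ and $t_0\le t_1\le\sqrt{2\log N}$. If $t_1=t_2$, the left side of (19) is at most $C\tau^{-1}e^{-\tau^2/2}$. If $t_1=t_3$, it is at most $C\Delta_A$.

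We shall prove that, for $t_0\le t\le t_1$ and every $d>2$,

$$P(\hat t<t\mid\epsilon_i=z)\le C_d\{\phi(t_1)/\phi(t)\}^d. \tag{21}$$

This bounds every conditional moment of $\phi(\max(\hat t,t_0))/\phi(t_1)$, and so implies (20). Fix such a $t$. The constants $c$ and $C$ in the rest of the proof do not depend on $K$.

*Removing the conditioning.* The conditional law of $X$ is the law of

$$X^z=\mu+\epsilon+(z-\epsilon_i)\Sigma_{\cdot i},$$

which is independent of $\epsilon_i$. The probability in (21) is therefore at most $2P\{\hat t(X^z)<t,\ |\epsilon_i|\le1\}$. On the event $|\epsilon_i|\le1$,

$$|X_j^z|\le|\epsilon_j|+\nu_j,\qquad\nu_j=|\mu_j|+(|z|+1)|\Sigma_{ij}|.$$

Both $t^q\phi(t)$ and $t^k\phi(t)$ decrease for $t\ge t_0$, and $B(\mu,t)\le B(\mu,2\tau)\le2^qe^{-\tau^2/2}$. Using (5), we obtain

$$n^{-1}\sum_j\min(\nu_j/t,1)^r\le2^r\{t^{-q}B(\mu,t)+(2at_1/t)^kN^{-1}\}\le C\phi(t)/K. \tag{22}$$

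*The mean count.* Let $G=\{j:\nu_j>t/10\}$. For large $K$, (22) gives $|G|\le c_0n\phi(t)/4$. For $0\le x\le t$ put

$$M(x)=\#\{j\notin G:|\epsilon_j|+\nu_j>x\}.$$

If $0\le\nu\le t/10$ and $t_0$ is large, then

$$P(|Z|+\nu>x)-F_0(x)\le2\nu e^{\nu t}\phi(t)^{-\alpha}D(x)\le\Big\{\frac{c_0}8+\frac{(\nu/t)^r}{\phi(t)}\Big\}D(x).$$

The first inequality holds because $\phi\le\phi(x)e^{\nu t}$ on $[(x-\nu)_+,x]$. For the second, if $\nu\le\phi(t)^{2\alpha}$, the factor $2\nu e^{\nu t}\phi(t)^{-\alpha}$ is at most $c_0/8$. Otherwise it is at most $t\phi(t)^{-1/4}$, whereas $(\nu/t)^r/\phi(t)\ge t^{-r}\phi(t)^{-7/8}$.

Summing over $j$ and using (22), we have for large $K$

$$EM(x)\le n\pi(x),\qquad\pi(x):=F_0(x)+c_0D(x)/4.$$

*A union bound.* The function $Q=F_0+c_0D$ is strictly decreasing. Choose $t=x_0>x_1>\cdots$, ending at zero, so that $Q$ increases by $c_0\phi(t)/4$ at each step, except that the last increase may be smaller.

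Suppose that $\hat t(X^z)<t$ and $|\epsilon_i|\le1$. By Lemma 3, inequality (16) holds for the data $X^z$ at a point of some interval $[x_h,x_{h-1}]$. For this $h\ge1$,

$$M(x_h)>nQ(x_{h-1})-|G|\ge n\pi(x_h)+c_0nD(x_h)/4. \tag{23}$$

We bound the probability of (23) by Lemma 4. Put $y_h=\phi(x_h)/\phi(t)$ and $m_h=N\pi(x_h)$. Since $hc_0\phi(t)/4\le Q(x_h)\le C\phi(x_h)$, we have $y_h\ge\max(1,ch)$. Also

$$m_h\ge cN\phi(t)y_h^{1/2}\ge cKy_h^{1/2}\phi(t)/\phi(t_1). \tag{24}$$

Now $\pi(x_h)\le CD(x_h)y_h^\alpha$ and $\alpha\le\kappa/2$. For large $K$ it follows that $m_h\ge1$ and

$$\pi(x_h)m_h^{-\kappa}\le CK^{-\kappa}D(x_h)\le c_0D(x_h)/4.$$

Thus (23) implies $M(x_h)\ge n\pi(x_h)(1+m_h^{-\kappa})$.

To check the last hypothesis of Lemma 4, suppose that $m_h<(\log N)^{4k}$. By (24) and $N\phi(t)\ge1$, we have $N\phi(x_h)\le Cm_h^2$. Hence $x_h\ge0.95\sqrt{2\log N}$ for large $N$. Each event counted by $M(x_h)$ then has probability at most $F_0(0.85\sqrt{2\log N})\le N^{-2/3}$.

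The probability of (23) is therefore at most $C_dm_h^{-d}$. Summing over $h$ with the aid of (24) proves (21). $\square$

## 6. Risk properties of the procedure.

For $t\ge1$ write $t^*=t-\sqrt{2\log t}$.

PROPOSITION 1. *Let $\hat\mu$ satisfy* (S1) *and* (S2) *with $T=a\hat t$. Then $R_q(\hat\mu,\mu)\le C$ for all $\mu$. Under* (18),

$$R_q(\hat\mu,\mu)\le a^qB(\mu,\tau)+C\mathcal E. \tag{25}$$

*If in addition $A=0$ and* (S3) *holds, then*

$$R_q(\hat\mu,\mu)\le B(\mu,\tau^*)+C\mathcal E. \tag{26}$$

The proof occupies the rest of this section. Put $e_i=|\hat\mu_i-\mu_i|$. By (S1),

$$e_i\le aY_i+b+|\epsilon_i|,\qquad e_i\le\max(|\mu_i|,|\epsilon_i|). \tag{27}$$

Lemma 2 gives $n^{-1}\sum Y_i^q\le C$, so the risk is uniformly bounded. In proving (25) and (26) we may therefore assume that $\tau$ and $N$ are large. Writing $\nu=|\mu_i|$ for the coordinate under consideration, we split the loss as

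$$e_i^q=\min(e_i,\nu)^q+(e_i^q-\nu^q)_+ .$$

6.1. *The cost of missed signal.* Put $t=\tau+1+b_1$ and $J=\{i:Y_i>t\}$. By Lemma 2,

$$|J|\le ne^{-(\tau+1)^2/2},\qquad\sum_{i\in J}Y_i^q\le Cn\tau^qe^{-(\tau+1)^2/2}.$$

Also $\sum_{i\in J}|\epsilon_i|^q\le t^q|J|+\sum_i|\epsilon_i|^qI\{|\epsilon_i|>t\}$. It follows from (27) that

$$n^{-1}E\sum_{i\in J}e_i^q\le C\tau^qe^{-(\tau+1)^2/2}\le C\mathcal E.$$

For $i\notin J$, (27) gives

$$\min(e_i,\nu)\le a\{1+(C+|\epsilon_i|)/\tau\}\min(\nu,\tau).$$

Taking expectations and using (18),

$$n^{-1}\sum_iE\min(e_i,|\mu_i|)^q\le a^qB(\mu,\tau)+C\mathcal E. \tag{28}$$

Now suppose that $A=0$ and (S3) holds. We claim that

$$E[\min(e_i,\nu)^q;\ i\notin J]\le(1+C/\tau)\min(\nu,\tau^*)^q, \tag{29}$$

so that (28) holds with $B(\mu,\tau^*)$ in place of $B(\mu,\tau)$.

Put $s=t+b$, so that $s^*\le\tau^*+C$. The claim is immediate if $\nu\le s^*+1$. Otherwise take $\mu_i=\nu$, the other sign being symmetric. If $i\notin J$ and $X_i>s$, then $\hat t\le t$, and so $e_i\le b+|\epsilon_i|$ by (S3). With $v_0=(s^*/2)^q$, the left side of (29) is therefore at most

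$$v_0+(\nu^q-v_0)\Phi(s-\nu)+E\{(b+|Z|)^q-v_0\}_+ .$$

The last term is at most $Ce^{-c\tau^2}$. Since $\phi/\Phi$ is decreasing, the logarithmic derivative in $\nu$ of the middle term is, for $\nu\ge s^*+1$, at most

$$C/s-\phi(\sqrt{2\log s}-1)=s^{-1}\{C-\phi(1)e^{\sqrt{2\log s}}\}<0.$$

The first two terms thus total at most $(s^*+1)^q$, which proves (29).

6.2. *The cost of retained noise.* By (27), the excess $(e_i^q-\nu^q)_+$ vanishes unless $|\epsilon_i|>\nu$. Since $e_i\le\nu+|\hat\mu_i|$, it is at most

$$C(|\hat\mu_i|^q+\chi\nu^{q-1}|\hat\mu_i|),\qquad\chi=I\{q>1\}.$$

Let $u=at_1$ be as in Lemma 5, and put $v(z)=\min\{1,\phi(u)/\phi(|z|+\nu)\}$. For $|z|>\nu$ and $d\in\{1,q\}$, we claim that

$$E(|\hat\mu_i|^d\mid\epsilon_i=z)\le C|z|^dv(z)^{d\sigma}.$$

If $|z|+\nu\ge u$, this follows from $|\hat\mu_i|\le|X_i|\le2|z|$. Otherwise (S1) and (S2) give

$$|\hat\mu_i|\le2b|z|\Big\{\frac{\phi(a\hat t)}{\phi(|z|+\nu)}\Big\}^\sigma=2b|z|v(z)^\sigma\Big\{\frac{\phi(\hat t)}{\phi(t_1)}\Big\}^{a^2\sigma},$$

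and (20) applies. Consequently

$$E(e_i^q-\nu^q)_+\le C\int_\nu^\infty\{z^qv(z)^{q\sigma}+\chi\nu^{q-1}zv(z)^\sigma\}\phi(z)\,dz. \tag{30}$$

Suppose first that $\nu>1/u$. On $\nu<z\le u/4$ we have $v(z)\le e^{-3u^2/8}$, and on the rest of the range the integrand is at most $2z^q\phi(z)$. So (30) is at most $Ce^{-cu^2}\le Cu^{-1}\min(\nu,1)^q$.

Suppose next that $\nu\le1/u$. Then $v(z)\le C\min\{1,\phi(u)/\phi(z)\}$. Since $q\sigma>1$, the first term of (30) is at most

$$Cu^q\phi(u)\int_0^ue^{-(q\sigma-1)u(u-z)/2}\,dz+C\int_u^\infty z^q\phi(z)\,dz\le Cu^{q-1}\phi(u).$$

When $q>1$ we may assume that $\sigma<1$, because reducing $\sigma$ weakens (S2). The second term is then at most

$$C\nu^{q-1}\phi(u)^\sigma\le C\{\nu^q/u+u^{q-1}\phi(u)^{q\sigma}\},$$

as is seen by considering whether or not $\phi(u)^\sigma\le\nu/u$.

Averaging over $i$ gives

$$n^{-1}\sum_iE(e_i^q-|\mu_i|^q)_+\le Cu^{q-1}\phi(u)+Cu^{-1}B(\mu,1).$$

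By (18), $B(\mu,1)\le e^{-\tau^2/2}$. The last term is therefore at most $C\mathcal E$ if $u\ge\tau/2$, and at most $Cu^{q-1}\phi(u)$ otherwise. By (19), the whole expression is at most $C\mathcal E$. Together with Section 6.1, this proves Proposition 1. $\square$

## 7. The minimax risk, and proofs of Theorems 1 and 2.

7.1. *A lower bound for solid classes.* In this subsection $\Sigma=I$. We use the standard two-point bound. Suppose that a prior gives equal weight to two points at Euclidean distance at most $2\theta$, and that the two losses always sum to at least $\mathcal L$. Then the Bayes risk is at least $\mathcal L\Phi(-\theta)$.

Attaching independent random signs to the numbers $\min(|\mu_i|,1)$ therefore shows that, for every $q>0$ and every $\mu$ in a solid class $\Theta$,

$$R_{n,q}(\Theta)\ge\Phi(-1)B(\mu,1). \tag{31}$$

The sharp bound uses independent blocks with one spike in each [see Johnstone (2019), Chapter 8], here with unequal spike heights.

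PROPOSITION 2. *Let $\Theta$ be solid, and let $\mu\in\Theta$ satisfy* (18). *If $q<1$, suppose that $\mu$ has at most $n/2$ nonzero entries. Then*

$$R_{n,q}(\Theta)\ge(1-C/\tau)B(\mu,\tau^*).$$

PROOF. We may assume that $\tau$ is large and $\mu\ne0$. Put

$$\theta_j=\min(|\mu|_{(j)},\tau^*-1),\qquad s=\#\{j:\theta_j>1/\tau\},\qquad m=\lfloor\tau^{-q-1}e^{\tau^2/2}\rfloor.$$

By (18), $sm\le n/\tau$. Let $d=1$ if $q\ge1$ and $d=2$ otherwise, so that $\theta_j=0$ for $j>\lfloor n/d\rfloor$.

Assign disjoint blocks of $m$ coordinates to $\theta_1,\dots,\theta_s$. Assign blocks of $d$ coordinates to the following values for as long as there is room. At most $sm$ of the first $\lfloor n/d\rfloor$ values are left out, and they are the smallest. The sum of $\theta_j^q$ over the assigned values is therefore at least $(1-C/\tau)nB(\mu,\tau^*)$.

Independently in each block, place its value at a uniformly chosen position, or give it a random sign if the block has size one. Set all other coordinates to zero. This prior is supported on $\Theta$, and Bayes risks add over blocks. It suffices to show that a block with value $\theta$ has Bayes risk at least $(1-C/\tau)\theta^q$.

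In a block of size $d$, the two possible losses sum to at least $2\theta^q$. This follows from convexity if $q\ge1$, and from subadditivity of $|x|^q$ in each coordinate if $q<1$. The Bayes risk is at least $2\theta^q\Phi(-\theta)\ge(1-1/\tau)\theta^q$.

In a block of size $m$, position $j$ has posterior probability $\pi_j\propto e^{\theta X_j}$. If $\pi_j\le\tau^{-q}/2$, then for every action $x$,

$$\pi_j|x-\theta|^q+(1-\pi_j)|x|^q\ge\pi_j(1-1/\tau)^q\theta^q.$$

Indeed, the first term suffices when $|x|\le\theta/\tau$, and the second otherwise. Summing over $j$, the Bayes risk is at least

$$(1-1/\tau)^q\theta^qP(\pi_{j_0}\le\tau^{-q}/2),$$

where $j_0$ is the true position.

Now $P(X_{j_0}\le\tau-1)\ge\Phi(\sqrt{2\log\tau})\ge1-1/\tau$. The number of other observations in the block exceeding $\tau-1$ is binomial with mean at least $c\tau^{-q-2}e^\tau$. By Chebyshev's inequality, it is at least $2\tau^q$ with probability at least $1-1/\tau$. When both events occur, $\pi_{j_0}\le\tau^{-q}/2$. $\square$

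7.2. *Proof of Theorems 1 and* 2(a). Theorem 1(a) is part of Proposition 1. For the remaining assertions put $B(\Theta,t)=\sup_{\mu\in\Theta}B(\mu,t)$. This function is positive, continuous and nondecreasing for $t>0$, and is at most $t^q$. There is therefore a unique $\tau>0$ with

$$B(\Theta,\tau)=e^{-\tau^2/2}.$$

By (31), $R_{n,q}(\Theta)\ge c\max(1,\tau)^{-q}e^{-\tau^2/2}$. If $\tau$ is bounded, the assertions follow from uniform boundedness of the risk. Assume then that $\tau$ is large, so that $\lambda_\Theta\le C\tau$.

If $e^{-\tau^2/2}\le n^{-2-A}$, then (25) bounds the risk by $C\Delta_A$, and there is nothing more to prove. So we may also assume that $n\ge e^{c\tau^2}$. Since

$$e^{-\tau^2/2}=B(\Theta,\tau)\le(1+C\tau^{-1}\sqrt{\log\tau})B(\Theta,\tau^*),$$

Proposition 1 reduces Theorems 1(b) and 2(a) to the inequality

$$R_{n,q}(\Theta)\ge(1-C/\tau)B(\Theta,\tau^*). \tag{32}$$

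For $q\ge1$, this is Proposition 2.

Let $q<1$. Keeping only the $\lfloor n/2\rfloor$ largest entries of $\mu$ retains at least a fraction $\lfloor n/2\rfloor/n$ of $B(\mu,\tau^*)$. This gives (32) with an extra factor $\frac12$, and proves Theorem 1(c). It remains to remove that factor for balls with $p\le q$.

*Strong balls and nearly black classes.* Divide the entries with $|\mu_i|\le1/\tau$ into groups of four, with at most one smaller group. Replace each group by zeros and one entry equal to $(\sum|\mu_i|^q)^{1/q}$, the sum being over the group. Since $p\le q$, the new vector is still in $\Theta$, and $B(\mu,\tau^*)$ is unchanged. The number of nonzero entries is at most

$$n\tau^qe^{-\tau^2/2}+n/4+1\le n/2,$$

so Proposition 2 gives (32).

*Weak balls.* The constant vector with entries $\eta$ belongs to $m_p[\eta]$, so $\eta^q\le e^{-\tau^2/2}$. The vector with entries $\eta(n/j)^{1/q}$ also belongs to it. Hence

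$$B(\Theta,\tau^*)\ge\eta^q\sum_{j=\lceil n\eta^q\rceil}^nj^{-1}\ge-\eta^q\log(\eta^q+n^{-1})\ge c\tau^2\eta^q.$$

Keeping only the $\lfloor n/2\rfloor$ largest entries of any $\mu\in m_p[\eta]$ reduces $B(\mu,\tau^*)$ by at most $2^{q/p}\eta^q$. Again (32) follows. $\square$

7.3. *Proof of Corollary 1.* In (a) we may take $\eta$ small. Define $\tau$ by $e^{-\tau^2/2}=r_{p,q}(\eta)$, so that $\tau^2\ge c\log\eta^{-1}$. If $q\le p$, Hölder's inequality gives $B(\mu,\tau)\le\eta^q$. If $0<p<q$, then $\tau^2\le2\log\eta^{-p}$ and $B(\mu,\tau)\le\eta^p\tau^{q-p}$. The case $p=0$ is the same with $\eta$ in place of $\eta^p$. Thus (18) holds throughout the ball, and (25) gives (7).

In (b), define $\tau$ by $\eta\tau^q=e^{-\tau^2/2}$. Then $\tau^*=\lambda^*+O(1)$ and $B(\ell_0[\eta],\tau^*)=\eta(\tau^*)^q$. Since $N^{-1}=O(\eta)$, we have $\mathcal E=O(\eta\lambda^{q-1})$ with $A=0$. Now apply (26) and Proposition 2. $\square$

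7.4. *Proof of Theorem* 2(b). The argument is a change of measure, in the spirit of Brown and Low (1996). By Markov's inequality, some block $\mathcal B$ satisfies

$$\rho^{-1}\sum_{i\in\mathcal B}P_0(|\check\mu_i|>1)\le N^{-1-A+o(1)}.$$

Fix $0<h<1+A$. Let $\mu$ equal $\theta=\sqrt{2h\log N}$ on $\mathcal B$ and zero elsewhere. Under $P_\mu$, the likelihood ratio $dP_\mu/dP_0$ is distributed as $\exp(\theta^2/2+\theta Z)$. It is therefore at most $N^{h+o(1)}$ with probability tending to one. It follows that

$$\rho^{-1}\sum_{i\in\mathcal B}P_\mu(|\check\mu_i|>1)\to0,$$

so that $R_q(\check\mu,\mu)\ge\{1-o(1)\}(\theta-1)^q/N$. By (8), $R_{n,q}(\ell_0[1/N])\sim N^{-1}(2\log N)^{q/2}$. Letting $h\uparrow1+A$ completes the proof. $\square$

## 8. Remarks on the sharpness of the main theorem.

Under (S3), neither error term in Theorem 1(b) can in general be reduced in order. Nor can the restriction for $q<1$ be removed.

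THEOREM 3. (a) *Take $\gamma(u)=\frac12e^{-|u|}$ and block noise. For hard thresholding, the posterior median and the posterior mean, $R_q(\hat\mu,0)\ge c\Delta_0$ for all large $N$.*

(b) *Let $q>1$, $\Sigma=I$ and $\Theta=\ell_0[\lfloor\sqrt n\rfloor/n]$. Take $\gamma(u)=\frac14e^{-|u|}+\frac1{4n}e^{-|u|/n}$, which satisfies* (4) *with $\Lambda=4$. For large $n$, every rule that vanishes when $|X_i|\le\hat t$ has*

$$\sup_{\mu\in\Theta}R_q(\hat\mu,\mu)\ge(1+c/\lambda_\Theta)R_{n,q}(\Theta).$$

(c) *Let $q<\min(1,p)$ and $\Sigma=I$. There is $c_{p,q}<1$ such that $R_{n,q}(\ell_p[\eta])\le c_{p,q}\eta^q$ for all $n$ and $\eta$. On the other hand, any estimator with maximum risk $O(n^{-q})$ over $\ell_p[1/n]$ has maximum risk at least $\{1-o(1)\}\eta^q$ over $\ell_p[\eta]$ when $\eta=n^{-3/4}$.*

In (c), the remainder $\Delta_0$ with $N=n$ is negligible for both balls, by (31). Hence no estimator can satisfy (6) for both, and the leading constant in (7) is the best that an adaptive estimator can guarantee. Part (c) also shows that relation (17) of JS, $R_{n,q}(\ell_p[\eta])\sim r_{p,q}(\eta)$, holds only up to a constant when $q<\min(1,p)$. Their conclusions about rates are unaffected.

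Part (b) concerns the bound taken uniformly over the priors (4). We do not determine the exact order of the relative excess risk for one fixed prior.

PROOF OF THEOREM 3. (a) Label the distinct errors $Z_1,\dots,Z_N$. Define $t$ by $N\phi(t)=\delta$, for a small constant $\delta$, and let $w=w(t)$.

For the Laplace prior, Lemma 7 and (52) of JS give $\tilde m(w)\le Cg(\zeta)$ for small $w$, where their pseudothreshold $\zeta$ exceeds $t$. As $g$ is unimodal, (11) yields $w\tilde m(w)\le C\phi(t)$. By (14), the sum $\sum_{j\ge2}w\beta(Z_j,w)$ has mean at least $-C\delta$ and variance at most $C\delta$. For small $\delta$ it exceeds $-\frac18$ with probability at least $\frac12$, independently of $Z_1$.

If also $|Z_1|\ge t+2/t$, then $S(w)>0$ by (15), so $\hat t\le t$ by (13). By (12), the fitted posterior odds at $Z_1$ are then at least $L(t+2/t)/L(t)\ge2$. By Lemma 1, all three rules have absolute value at least $t/2$ on the first block. Symmetry between blocks gives

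$$R_q(\hat\mu,0)\ge ct^qF_0(t+2/t)\ge ct^{q-1}\phi(t)\ge c\Delta_0.$$

(b) Put $\eta=\lfloor\sqrt n\rfloor/n$, $\lambda=\sqrt{2\log\eta^{-1}}$, $t=\lambda+\frac12$ and $w=w(t)$. Since $g(t)\le Ce^{-t}$, (11) gives $w\ge c\eta e^{\lambda/2}$. Since $\int_t^\infty g\to\frac14$, (15) gives $\tilde m(w)\ge\frac1{17}$ for large $n$. Also $\tilde m(w)\le2$, because $\beta\ge-2$.

The nonzero means contribute at most $n\eta/w=o(n)$ to $S(w)$. Apply Chebyshev's inequality and (14) to the other terms. By (13), uniformly over $\Theta$,

$$P(\hat t<t)\le C/(nw)\le Cn^{-1/2}.$$

Let $H=\max_{\nu\ge0}\nu^q\Phi(\lambda+\frac14-\nu)$, attained at $\nu_0$. For large $n$ we have $H\ge\lambda^q/2$ and $\nu_0\le2\lambda$. Hard thresholding at $\lambda+\frac14$ shows that $R_{n,q}(\Theta)\le\eta(H+C)$, and in particular that $\lambda_\Theta\ge c\lambda$.

When $n\eta$ of the means equal $\nu_0+\frac14$ and the rest are zero, the risk of $\hat\mu$ is at least

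$$\eta(\nu_0+\tfrac14)^q\{\Phi(\lambda+\tfrac14-\nu_0)-Cn^{-1/2}\}\ge\eta H(1+c/\lambda).$$

The result follows because $C/H=o(1/\lambda)$ when $q>1$.

(c) Choose $\delta\in(0,1)$ with $\delta^q<1-q/p$, and estimate $\mu_i$ by $\delta\eta\,\mathrm{sign}(X_i)$. The sign is correct with probability at least $\frac12$. The risk in coordinate $i$ is therefore at most $\eta^qf(|\mu_i|/\eta)$, where

$$f(x)=\tfrac12\{|x-\delta|^q+(x+\delta)^q\}.$$

By strict concavity, $f(x)\le\delta^q$ for $x\le\delta$ and $f(x)<x^q$ for $x\ge\delta$. Hence, for all $x\ge0$,

$$f(x)<1-q/p+(q/p)x^p.$$

The ratio of the two sides is continuous and tends to zero at infinity, so its supremum $c_{p,q}$ is less than one. Averaging over $i$ proves the first assertion.

For the second, let $\eta=n^{-3/4}$. The hypothesis gives $n^{-1}\sum|\hat\mu_i|^q=o_P(\eta^q)$ at $\mu=0$. The same holds at $\mu=(\eta,\dots,\eta)$, because $\|\mu\|_2=n^{-1/4}$ and so the total variation distance between the two distributions tends to zero. At this $\mu$ the average loss is at least $\eta^q-n^{-1}\sum|\hat\mu_i|^q$. Since the loss is nonnegative, its expectation is at least $\{1-o(1)\}\eta^q$. $\square$
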